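\documentclass[onecolumn,romanappendices,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Cc}{\mathcal{C}}

\begin{document}
\title{A Short Proof of the Chia--El Gamal Bound for 3-Receiver Broadcast Channels with Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the Chia--El Gamal lower bound on the secrecy capacity of a broadcast channel with two legitimate receivers and one eavesdropper. The three auxiliary random variables are compressed by Slepian--Wolf codes designed for the eavesdropper's side information, and the triple of indices is used as one input letter. Two entropy inequalities show that this letter is nearly independent of the eavesdropper's output and carries the claimed rate to each legitimate receiver. An ordinary channel code over such letters completes the proof. No Marton coding, indirect decoding, approximation of distributions, or elimination of auxiliary rates is needed. The same construction yields the inner bound of Chia and El Gamal with a common message.
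\end{abstract}

\section{Introduction}

Wyner~\cite{Wyner} determined how fast a sender $X$ can communicate with a receiver $Y$ while hiding the message from a degraded eavesdropper $Z$. Csisz\'ar and K\"orner~\cite{CK} removed the degradedness assumption and found the secrecy capacity to be
\[
C_{\rm S}=\max_{p(v,x)}\big(I(V;Y)-I(V;Z)\big).
\]
When two receivers $Y_1$ and $Y_2$ both want the message, their scheme achieves $\min_j I(V;Y_j)-I(V;Z)$. Chia and El Gamal~\cite{CE} showed that this is not optimal. Their main result, Theorem~\ref{thm:1} below, gives each receiver its own auxiliary variable $V_j$ on top of a shared one $V_0$. Its proof combines wiretap binning, superposition, Marton coding and indirect decoding. The equivocation is bounded by counting the codewords that are typical with the eavesdropper's output, and five auxiliary rates are then eliminated.

Later work simplified this in two ways. Bidokhti and Prabhakaran~\cite{BP} showed that unique decoding can replace indirect decoding in the same code. Yassaee, Aref and Gohari~\cite{YAG} treated the 3-receiver wiretap channel through the output statistics of random binning. Theirs is the simplest earlier approach we know, and the closest to ours. It takes the message and some shared randomness to be bin indices of an i.i.d.\ source. One proves that these indices are jointly close in total variation to being uniform and independent of the eavesdropper's output, and that each legitimate receiver can decode. One then transfers both facts from the source protocol to a channel protocol, fixes the shared randomness, and eliminates the binning rates. That argument gives strong secrecy, whereas we use the normalized criterion of~\cite{CE}.

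In this paper the bin indices are neither messages nor shared randomness. They are \emph{input letters}. To see the idea, take one legitimate receiver and an i.i.d.\ block of length $\ell$, and let $F$ be a Slepian--Wolf index from which $V^\ell$ can be recovered given $Z^\ell$. Up to $o(\ell)$ terms, both $H(F)$ and $H(F|Z^\ell)$ equal $\ell H(V|Z)$, so $F$ is nearly independent of $Z^\ell$. Also $H(F|Y^\ell)\le \ell H(V|Y)$, simply because $F$ is a function of $V^\ell$. Thus the channel with input $F$ gives the eavesdropper almost nothing and gives the receiver about $\ell(H(V|Z)-H(V|Y))$ bits or more. What is left is ordinary channel coding. For two receivers we use three indices instead of one. The indices need not be uniform, no receiver ever decodes the Slepian--Wolf codes, and each rate is fixed in advance at a conditional entropy.

The ingredients are known. The near independence of a Slepian--Wolf index from the side information appears, for example, in~\cite[Lemma 1]{TSP}. Adjoining such an index as a new random variable and then computing only with entropies is a device from the study of entropy functions~\cite{Matus}. Choosing the channel input according to prescribed hash values is used in~\cite{MM,RR,YAG}. Two-layer secrecy schemes appear in~\cite{SRR}, whose key agreement scheme has an inner layer for reliability and an outer layer for secrecy; here the order is reversed. Our contribution is to combine these ideas so that the bound of~\cite{CE} reduces to inequalities \eqref{eq:eve} and \eqref{eq:bob} below.

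Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:two} states the two textbook facts that we use and illustrates them on the 2-receiver wiretap channel. Section~\ref{sec:three} proves the main theorem and then its extension to a common message. Both textbook facts are proved in the appendices, so the paper is self-contained.

\section{Definitions and Problem Setup}\label{sec:def}

The channel $p(y_1,y_2,z|x)$ is memoryless, all alphabets are finite, and logarithms are to base 2. In a $(2^{nR_0},2^{nR_1},n)$ code, the messages $M_0$ and $M_1$ are independent and uniform over sets of sizes $\lceil 2^{nR_0}\rceil$ and $\lceil 2^{nR_1}\rceil$, and the sender uses a stochastic encoder $p(x^n|m_0,m_1)$. Receivers $Y_1$ and $Y_2$ estimate both messages, and $Z$ estimates $M_0$. The triple $(R_0,R_1,R_e)$ is \emph{achievable} if for some sequence of codes the probability that any estimate is wrong tends to zero and
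\[
\liminf_{n\to\infty}\frac1n H(M_1|Z^n)\ge R_e .
\]
The \emph{secrecy capacity region} is the closure of the set of achievable triples. The \emph{secrecy capacity} $C_{\rm S}$ is the supremum of the rates $R$ for which $(0,R,R)$ is achievable. When $R_0=0$ we write $M$ for $M_1$.

To achieve $(0,R,R)$ it suffices to achieve $(0,R,R-1/i)$ for every integer $i\ge1$. Indeed, choose $n_1<n_2<\cdots$ so that from length $n_i$ on, the $i$th sequence of codes has error probability at most $1/i$ and equivocation rate at least $R-2/i$. Then use that sequence for $n_i\le n<n_{i+1}$.

Boldface denotes a block of length $\ell$, as in $\bX=X^\ell$, and $o(\ell)$ refers to $\ell\to\infty$.

\section{2-Receiver Wiretap Channel}\label{sec:two}

We begin with the classical case, where the method is easiest to see.

\medskip
\begin{proposition}[Csisz\'ar and K\"orner~\cite{CK}]\label{prop:1}
If $Y_1=Y_2=Y$, then $C_{\rm S}\ge I(V;Y)-I(V;Z)$ for every $p(v,x)$.
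\end{proposition}
\medskip

Our first tool is lossless source coding with side information, in entropy form.

\medskip
\begin{lemma}[Slepian and Wolf~\cite{SW}]\label{lem:sw}
Let $(\bA,\bB)$ consist of $\ell$ independent copies of $(A,B)$. There are functions $F=f_\ell(\bA)$ such that
\[
H(F)\le \ell H(A|B)+o(\ell),\qquad H(\bA|F,\bB)=o(\ell).
\]
\end{lemma}
\medskip

We call $F$ an \emph{index of $\bA$ given $\bB$}. It is a function of $\bA$ alone. The second tool is Shannon's random code~\cite{Shannon}, with one codeword per message and no provision for secrecy, together with the trivial bound on what it leaks.

\medskip
\begin{lemma}\label{lem:ch}
Fix $\ell$ and a pmf $p(t,w,\bx)$, and let $(\bY_1,\bY_2,\bZ)$ be the channel outputs for the input $\bX$. If $0\le \ell R<I(W;\bY_j|T)$ for $j=1,2$, then $\big(0,\,R,\,R-I(W;\bZ|T)/\ell\big)$ is achievable.
\end{lemma}
\medskip

The lemmas are proved in Appendices~\ref{app:sw} and~\ref{app:ch}. By Lemma~\ref{lem:ch} and the observation in Section~\ref{sec:def}, to prove $C_{\rm S}\ge C$ it is enough to find, for each $\ell$, a pmf $p(t,w,\bx)$ with
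\begin{equation}\label{eq:goal}
I(W;\bZ|T)=o(\ell),\qquad I(W;\bY_j|T)\ge \ell C-o(\ell),\quad j=1,2 .
\end{equation}

\noindent\emph{Proof of Proposition~\ref{prop:1}}:
Let $(\bV,\bX,\bY,\bZ)$ be i.i.d., and let $F$ be an index of $\bV$ given $\bZ$. Then $H(F|\bZ)=H(\bV|\bZ)-H(\bV|F,\bZ)=\ell H(V|Z)-o(\ell)$. Hence $I(F;\bZ)=H(F)-H(F|\bZ)=o(\ell)$, and
\[
I(F;\bY)=H(F)-H(F|\bY)\ge H(F|\bZ)-H(\bV|\bY)=\ell\big(I(V;Y)-I(V;Z)\big)-o(\ell).
\]
This is \eqref{eq:goal} with $W=F$ and $T$ constant.\hfill$\blacksquare$

\section{2-Receivers, 1-Eavesdropper Wiretap Channel}\label{sec:three}

\subsection{Asymptotic perfect secrecy}

The following is Theorem 1 of~\cite{CE}.

\medskip
\begin{theorem}[Chia and El Gamal]\label{thm:1}
For every pmf $p(q,v_0)p(v_1,v_2|v_0)p(x|v_0,v_1,v_2)$ such that
\begin{equation}\label{eq:con}
I(V_1,V_2;Z|V_0)\le I(V_1;Z|V_0)+I(V_2;Z|V_0)-I(V_1;V_2|V_0),
\end{equation}
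the secrecy capacity satisfies
\[
C_{\rm S}\ge\min_{j\in\{1,2\}}\big\{I(V_0,V_j;Y_j|Q)-I(V_0,V_j;Z|Q)\big\}.
\]
\end{theorem}
\medskip

\noindent\emph{Proof of Theorem~\ref{thm:1}}:
By the chain rule, the left side of \eqref{eq:con} minus its right side equals $I(V_2;V_1,Z|V_0)-I(V_2;Z|V_0)=I(V_1;V_2|V_0,Z)$. Since $Q\to V_0\to(V_1,V_2,Z)$ is a Markov chain, the constraint therefore says that
\begin{equation}\label{eq:markov}
I(V_1;V_2|V_0,Q,Z)=0 .
\end{equation}

\noindent\emph{Choice of the input letter}:
Take $\ell$ independent copies of $(Q,V_0,V_1,V_2,X,Y_1,Y_2,Z)$. Let $F_0$ be an index of $\bV_0$ given $(\bQ,\bZ)$. For $j=1,2$, let $F_j$ be an index of $\bV_j$ given $(\bV_0,\bQ,\bZ)$. Put $F=(F_0,F_1,F_2)$. Since $F$ is a function of $(\bV_0,\bV_1,\bV_2)$, we have the Markov chain $(\bQ,F)\to\bX\to(\bY_1,\bY_2,\bZ)$. So $(T,W)=(\bQ,F)$ is a valid choice in \eqref{eq:goal}.

For $J\subseteq\{1,2\}$, write $V_J=(V_j:j\in J)$, and define $\bV_J$ and $F_J$ likewise. By the chain rule and Lemma~\ref{lem:sw},
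\[
H(\bV_0,\bV_J|F_0,F_J,\bQ,\bZ)\le H(\bV_0|F_0,\bQ,\bZ)+\sum_{j\in J}H(\bV_j|F_j,\bV_0,\bQ,\bZ)=o(\ell).
\]
As $(F_0,F_J)$ is a function of $(\bV_0,\bV_J)$, this gives
\begin{equation}\label{eq:key}
H(F_0,F_J|\bQ,\bZ)=\ell H(V_0,V_J|Q,Z)-o(\ell).
\end{equation}

\noindent\emph{Information at the eavesdropper}:
The bounds on $H(F_0)$, $H(F_1)$, $H(F_2)$ in Lemma~\ref{lem:sw}, and \eqref{eq:key} with $J=\{1,2\}$, give
\begin{align}
I(F;\bZ|\bQ)&\le H(F_0)+H(F_1)+H(F_2)-H(F|\bQ,\bZ)\nonumber\\
&\le \ell\big(H(V_0|Q,Z)+H(V_1|V_0,Q,Z)+H(V_2|V_0,Q,Z)-H(V_0,V_1,V_2|Q,Z)\big)+o(\ell)\nonumber\\
&=\ell I(V_1;V_2|V_0,Q,Z)+o(\ell)=o(\ell),\label{eq:eve}
\end{align}
where the last step is \eqref{eq:markov}.

\noindent\emph{Information at the legitimate receivers}:
For $j=1,2$,
\begin{align}
I(F;\bY_j|\bQ)&\ge H(F_0,F_j|\bQ)-H(F_0,F_j|\bQ,\bY_j)\nonumber\\
&\stackrel{(a)}{\ge} H(F_0,F_j|\bQ,\bZ)-H(\bV_0,\bV_j|\bQ,\bY_j)\nonumber\\
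&\stackrel{(b)}{=}\ell\big(I(V_0,V_j;Y_j|Q)-I(V_0,V_j;Z|Q)\big)-o(\ell).\label{eq:bob}
\end{align}
Step $(a)$ holds because conditioning reduces entropy and $(F_0,F_j)$ is a function of $(\bV_0,\bV_j)$. Step $(b)$ is \eqref{eq:key} with $J=\{j\}$. Inequalities \eqref{eq:eve} and \eqref{eq:bob} are \eqref{eq:goal}, which proves the theorem.\hfill$\blacksquare$

\medskip
\noindent\emph{Remark 4.1}: The encoder draws each input block from $p(\bx|\mathbf{q},f)$, and only letters of positive probability occur in the codebook. It never searches for a jointly typical pair and cannot fail. This is why no covering lemma is needed.

\medskip
\noindent\emph{Remark 4.2}: That \eqref{eq:con} is a conditional independence condition is not claimed as new; we recall this observation from~\cite{YAG}. The proof uses it once, in the last step of \eqref{eq:eve}.

\subsection{2-Receivers, 1-Eavesdropper with Common Message}

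The same indices give the extension in~\cite[Theorem 2]{CE}. Fix a pmf $p(u,v_0)p(v_1,v_2|v_0)p(x|v_0,v_1,v_2)$ satisfying \eqref{eq:con}, and define
\[
a_j=I(V_0,V_j;Y_j|U)-I(V_j;Z|V_0),\qquad s=I(V_0;Z|U),
\]
\[
a=\min_j a_j,\qquad b=\min_j\big(a_j+I(U;Y_j)\big).
\]
The Markov chain $U\to V_0\to(V_j,Y_j,Z)$ gives
\[
a_j-s=I(V_0,V_j;Y_j|U)-I(V_0,V_j;Z|U),\qquad a_j+I(U;Y_j)=I(V_0,V_j;Y_j)-I(V_j;Z|V_0).
\]
Hence the six inequalities below are the first six of~\cite[Theorem 2]{CE}. That theorem imposes four more, which we do not need.

\medskip
\begin{theorem}[Chia and El Gamal]\label{thm:2}
The secrecy capacity region contains every nonnegative $(R_0,R_1,R_e)$ with
\begin{align*}
R_0&<I(U;Z), & R_0+R_1&<I(U;Z)+a, & R_0+R_1&<b,\\
R_e&\le R_1, & R_e&<a-s, & R_0+R_e&<b-s .
\end{align*}
\end{theorem}
\medskip

\noindent\emph{Proof of Theorem~\ref{thm:2}}:
We use the superposition form of Lemma~\ref{lem:ch}, also proved in Appendix~\ref{app:ch}. It states that $\big(R_0,R_1,R_1-I(W;\bZ|T)/\ell\big)$ is achievable if
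\begin{equation}\label{eq:sup}
\ell R_0<I(T;\bZ),\qquad \ell R_1<I(W;\bY_j|T),\qquad \ell(R_0+R_1)<I(T,W;\bY_j),\qquad j=1,2.
\end{equation}
Construct $F$ as above with $Q=U$, and take $T=\bU$. Then $I(T;\bZ)=\ell I(U;Z)$ and $I(T,W;\bY_j)=\ell I(U;Y_j)+I(W;\bY_j|\bU)$.

\noindent\emph{Two input letters}:
For $W=F$, inequalities \eqref{eq:eve} and \eqref{eq:bob} read
\begin{equation}\label{eq:first}
I(W;\bZ|\bU)=o(\ell),\qquad I(W;\bY_j|\bU)\ge\ell(a_j-s)-o(\ell).
\end{equation}
Now leave $\bV_0$ uncompressed, and take $W=(\bV_0,F_1,F_2)$. Since $F$ is a function of $W$, relations \eqref{eq:key} and \eqref{eq:markov} give
\begin{equation}\label{eq:second-eve}
I(W;\bZ|\bU)\le \ell H(V_0|U)+H(F_1)+H(F_2)-H(F|\bU,\bZ)\le \ell s+o(\ell).
\end{equation}
By Lemma~\ref{lem:sw}, $H(F_j|\bV_0,\bU,\bZ)=\ell H(V_j|V_0,U,Z)-o(\ell)$. Therefore
\begin{align}
I(W;\bY_j|\bU)&\ge H(\bV_0,F_j|\bU)-H(\bV_0,F_j|\bU,\bY_j)\nonumber\\
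&\ge \ell H(V_0|U)+H(F_j|\bV_0,\bU,\bZ)-\ell H(V_0,V_j|U,Y_j)=\ell a_j-o(\ell).\label{eq:second-bob}
\end{align}

\noindent\emph{Rate splitting and time sharing}:
Fix a triple as in the theorem, and set
\[
r=\min\{a,\,b-R_0\},\qquad \rho=\min\{I(U;Z)+a,\,b\}-R_0,\qquad R_0'=R_0+\rho-r .
\]
Then $0\le R_e<r-s$ and $R_1<\rho$. Considering the two possible values of $r$ shows that $R_0\le R_0'\le I(U;Z)$ and $R_0'+r\le b$.

Let $\ell\to\infty$ in \eqref{eq:sup} and take the closure. By \eqref{eq:first}, the region contains $(R_0,0,0)$ and $(R_0,r-s,r-s)$. By \eqref{eq:second-eve} and \eqref{eq:second-bob}, it contains $(R_0',r,r-s)$. In the latter codes, reassign rate $R_0'-R_0$ from the common message to the confidential message. This cannot reduce the equivocation, so the region contains $(R_0,\rho,r-s)$, and hence also $(R_0,\rho,0)$.

The region is convex, because equivocations add when independent codes are time shared. The convex hull of the four points with first coordinate $R_0$ consists of the triples $(R_0,x,y)$ with $0\le y\le x\le\rho$ and $y\le r-s$. It contains the given triple.\hfill$\blacksquare$

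\section{Conclusion}

We derived the Chia--El Gamal lower bound from source coding with side information and ordinary channel coding. Compressing the auxiliary variables against the eavesdropper's output produces an input letter that leaks only $\ell I(V_1;V_2|V_0,Z)+o(\ell)$ bits, and the constraint in the theorem says exactly that the leading term vanishes. Reliability requires no further property of the compression. Leaving the shared auxiliary variable uncompressed gives the remaining corner points of the region with a common message.

\appendices

\section{Proof of Lemma~\ref{lem:sw}}\label{app:sw}

This is Cover's binning argument~\cite{Cover}. Put $h=H(A|B)$ and $\delta=\ell^{-1/3}$. The list
\[
\mathcal{L}(\mathbf{b})=\{\mathbf{a}:p(\mathbf{a}|\mathbf{b})\ge2^{-\ell(h+\delta)}\}
\]
has at most $2^{\ell(h+\delta)}$ members. By Chebyshev's inequality, $\bA\in\mathcal{L}(\bB)$ with probability tending to one. Give each $\mathbf{a}$ an independent uniform label from a set of size $\lceil2^{\ell(h+2\delta)}\rceil$. The probability that another member of $\mathcal{L}(\bB)$ has the same label as $\bA$ is at most $2^{-\ell\delta}$. So for some fixed labeling $f_\ell$, the block $\bA$ can be recovered from $F=f_\ell(\bA)$ and $\bB$ with error probability tending to zero. Fano's inequality gives $H(\bA|F,\bB)=o(\ell)$, and the number of labels gives $H(F)\le\ell h+o(\ell)$.\hfill$\blacksquare$

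\section{Proof of Lemma~\ref{lem:ch}}\label{app:ch}

This is the standard random coding argument. Here $\ell$ is fixed and $n\to\infty$. We use $k=\lfloor n/\ell\rfloor$ blocks of length $\ell$, and fill the remaining positions with a fixed symbol.

\noindent\emph{Codebook generation and encoding}:
Draw $T^k$ i.i.d.\ from $p(t)$. Given $T^k=t^k$, draw the codewords $W^k(m)$ independently from $\prod_i p(w_i|t_i)$. Call this codebook $\Cc$. To send $m$, draw the $i$th input block from $p(\bx|t_i,w_i(m))$, independently over $i$. Averaged over $\Cc$, the $k$ tuples $(T_i,W_i(M),\bY_{1i},\bY_{2i},\bZ_i)$ are independent copies of $(T,W,\bY_1,\bY_2,\bZ)$.

\noindent\emph{Decoding and analysis of the probability of error}:
Choose $\epsilon>0$ with $\ell R<I(W;\bY_j|T)-\epsilon$ for $j=1,2$. Receiver $j$ looks for the unique $m$ such that
\begin{equation}\label{eq:test}
\prod_{i=1}^k\frac{p(\by_{ji}|t_i,w_i(m))}{p(\by_{ji}|t_i)}\ge 2^{k(I(W;\bY_j|T)-\epsilon)} .
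\end{equation}
By the law of large numbers, the transmitted message passes with probability tending to one. For any other message the product has mean one, so by Markov's inequality it passes with probability at most $2^{-k(I(W;\bY_j|T)-\epsilon)}$. By the union bound, the error probability $\bar P$ averaged over $\Cc$ tends to zero.

\noindent\emph{Analysis of equivocation rate}:
The codebook includes $T^k$, and given $(M,\Cc)$ the output blocks are independent with laws $p(\bz|T_i,W_i(M))$. Hence
\[
I(M;Z^n|\Cc)=H(\bZ^k|\Cc)-H(\bZ^k|M,\Cc)\le kH(\bZ|T)-kH(\bZ|T,W)=kI(W;\bZ|T).
\]
The codebooks with error probability at most $\sqrt{\bar P}$ have total probability at least $1-\sqrt{\bar P}$. One of them therefore has $I(M;Z^n)\le kI(W;\bZ|T)/(1-\sqrt{\bar P})$. Since $H(M)\ge nR$ and $k\le n/\ell$, the lemma follows.\hfill$\blacksquare$

\medskip
\noindent\emph{Superposition form (used only for Theorem~\ref{thm:2})}:
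Assume \eqref{eq:sup}, and let $\epsilon$ be smaller than the slack in each of its inequalities. Generate an independent codebook $\big(T^k(m_0),\{W^k(m_0,m_1)\}_{m_1}\big)$ as above for each $m_0$. Receiver $j$ looks for the unique pair $(m_0,m_1)$ that passes both \eqref{eq:test} and the test
\[
\prod_{i=1}^k \frac{p(\by_{ji}|t_i(m_0),w_i(m_0,m_1))}{p(\by_{ji})}\ge2^{k(I(T,W;\bY_j)-\epsilon)}.
\]
Receiver $Z$ looks for the unique $m_0$ with $\prod_i p(\bz_i|t_i(m_0))/p(\bz_i)\ge2^{k(I(T;\bZ)-\epsilon)}$. The transmitted messages pass all tests with probability tending to one. For a wrong $m_1$ with the correct $m_0$, the product in \eqref{eq:test} has mean one. For a wrong $m_0$, the products in the two new tests have mean one. Markov's inequality, the union bound and \eqref{eq:sup} give $\bar P\to0$.

As before, $I(M_1;Z^n|M_0,\Cc)\le kI(W;\bZ|T)$, and a single codebook is selected in the same way. For that codebook, $H(M_1|Z^n)\ge nR_1-I(M_1;Z^n|M_0)$ gives the stated equivocation rate.\hfill$\blacksquare$

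\end{document}
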